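\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\newtheorem*{theorem}{Theorem}
\newcommand{\E}{\mathcal{E}}
\begin{document}
\title{\textbf{Classification of universal central charge criticality for \textit{AdS} black holes in Lovelock gravity with nonlinear electrodynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In four dimensional Einstein-Maxwell theory, the critical central charge of an \textit{AdS} black hole depends on its electric charge alone. Kumar, Sen and Gangopadhyay \cite{KSG} showed that this universality fails in five dimensional Gauss-Bonnet gravity, to first order in the coupling, and in higher dimensional Einstein-Maxwell theory. They suggested that it is peculiar to four dimensional Einstein-Maxwell theory. We settle the question for every Lovelock gravity in every dimension $D\geq4$, with fixed couplings of any size and sign, and for every electrodynamics with a strictly convex analytic energy density. The critical central charge is a function of the bulk charge alone if and only if the gravity is Einstein's and the electrodynamics is conformally invariant. It is a function of the boundary charge alone if and only if the theory is Einstein-Maxwell. Thus the suggestion of \cite{KSG} is correct among theories with a Maxwell weak field limit, and without that restriction there is exactly one exception in each $D>4$. The result holds on every branch of critical points, and for the holographic central charges $C_T$ and $a^*$ as well as the one built from the bare \textit{AdS} radius. We also obtain an exact law, independent of the matter, for the pressure dependence of the critical central charge, and we extend the Gauss-Bonnet formula of \cite{KSG} to finite coupling and all $D\geq5$.
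\end{abstract}

\section{Introduction}
\noindent Charged black holes in anti-de Sitter (\textit{AdS}) spacetime have a first order transition between small and large horizons, which ends at a critical point \cite{CEJM}. If the cosmological constant is read as a pressure $P$ \cite{KRT}, this transition closely parallels that of a Van der Waals fluid \cite{KM}. In the dual field theory a change of the cosmological constant also changes the central charge $C$ \cite{KR}, and the two can be controlled separately once Newton's constant $G$ is allowed to vary \cite{Visser}. Cong, Kubiz\v{n}\'{a}k and Mann \cite{CKM} wrote the first law in a mixed form with both $P$ and $C$ as variables. In four dimensions they found that the transition occurs above a critical value $C_c$ that is universal, meaning that it is fixed by the bulk electric charge whatever the pressure. They explained this by dimensional analysis. If the charge of the boundary theory is used instead, the critical point of Einstein-Maxwell theory lies at a fixed ratio of charge to central charge in every dimension \cite{CKMV}.

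Universality has since been tested one model at a time. Alfaia, Lobo and Brito \cite{ALB} added three Kiselev fluids and found that one of them preserves it. Kumar, Sen and Gangopadhyay found that it is lost in Born-Infeld theory \cite{KSGBI}. In \cite{KSG} they computed $C_c$ to first order in the Gauss-Bonnet coupling for $D=5$, and at zero coupling for all $D$. On this evidence they proposed that universality belongs to four dimensional Einstein-Maxwell theory only. Qu, Tao and Yang \cite{QTY} solved the $D\to4$ limit of Gauss-Bonnet gravity and treated $D=5,6$ numerically, and Punia \cite{Punia} obtained further first order results. Cui and Fan \cite{CF} pointed out that the quantity called $C$ in \cite{KSG} is neither of the two central charges of the dual theory, and studied the latter for neutral black holes in $D=5$. Zeng \cite{Zeng} has recently examined the charged case in boundary variables. At fixed $G$, the critical points of charged Gauss-Bonnet black holes were studied in \cite{CCLY,WL}, and Xia and Xu \cite{XX} have counted them in every dimension for positive coupling.

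To our knowledge, no necessary condition for universality has been established. Dimensional analysis shows that a theory without a scale is universal. It does not exclude a cancellation between a scale in the gravitational sector and a scale in the matter sector, and we shall see that such a cancellation can indeed be arranged at any one value of the charge. Our main result is that it cannot persist over an interval of charges. This leads to a complete list of the universal theories.

Section 2 gives the equation of state of Lovelock black holes with a general electric source. Section 3 introduces the central charges and defines universality. In section 4 we derive the exact response of a critical point to changes of $G$ and of the charge, and we solve the Gauss-Bonnet-Maxwell case. The classification is stated and proved in section 5, and section 6 concludes. One expansion needed in the proof is carried out in the Appendix.

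\section{Thermodynamics of black holes in Lovelock \textit{AdS} spacetime}
\noindent Throughout, $n=D-2\geq2$ and $\omega$ is the volume of the unit $n$-sphere. We consider the action
\begin{equation}
I=\frac{1}{16\pi G}\int d^Dx\sqrt{-g}\,\Big[R+\frac{n(n+1)}{l^2}+\sum_{2\leq j\leq(n+1)/2}\alpha_jL_j\Big]+\int d^Dx\sqrt{-g}\,L_{\rm em}~.
\end{equation}
Here $L_j$ are the Lovelock densities \cite{Lovelock}, the $\alpha_j$ are arbitrary real constants, and $\alpha_2=\alpha$ is the Gauss-Bonnet parameter. The Lagrangian $L_{\rm em}$ is a function of the field strength and does not involve $G$ or $l$.

For a static spherical field of charge $Q>0$, Gauss's law fixes the electric displacement to be $\sigma=Q/(\omega r^n)$. The matter enters only through its energy density $H(\sigma)=-T^t{}_t=-T^r{}_r$, which is the Legendre transform of $L_{\rm em}$ with respect to the electric field $E=H'(\sigma)$. We identify theories that have the same $H$. We call $H$ \emph{admissible} if it is smooth on an interval $0<\sigma<\sigma_{\max}\leq\infty$ and
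\begin{equation}\label{adm}
H(0^+)=0~,\qquad H'>0~,\qquad H''>0~.
\end{equation}
In other words, the electric field is positive and grows with the displacement. Maxwell theory has $H=2\pi\sigma^2$, which reproduces the normalisation of $Q$ in \cite{CKM,KSG}. Born-Infeld theory is admissible too. So is the conformally invariant theory $L_{\rm em}\propto|F_{\mu\nu}F^{\mu\nu}|^{D/4}$ of Hassa\"{\i}ne and Mart\'{\i}nez \cite{HM}, for which $H\propto\sigma^{D/(D-2)}$.

For the metric $ds^2=-fdt^2+dr^2/f+r^2d\Omega_n^2$ with $f=1-r^2\psi(r)$, the field equations reduce to \cite{Wheeler,MWR}
\begin{equation}\label{field}
\frac{d}{dr}\Big[r^{n+1}\big(W(\psi)+l^{-2}\big)\Big]=\frac{16\pi G}{n}\,r^nH~,\qquad W(\psi)=\sum_{j\geq1}a_j\psi^j~,
\end{equation}
where $a_1=1$ and $a_j=(D-3)(D-4)\cdots(D-2j)\,\alpha_j$. Let $r_+$ be the horizon radius and $T=f'(r_+)/4\pi$ the Hawking temperature. From now on we write
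\begin{equation}
u=\frac1{r_+}~,\quad \tau=4\pi T~,\quad g=\frac{16\pi G}{n}~,\quad p=\frac{n+1}{l^2}~,\quad s=\Big(\frac Q\omega\Big)^{1/n},\quad v=su~,\quad h(v)=H(v^n)~.
\end{equation}
The pressure is then $P=n(n+1)/(16\pi Gl^2)=p/g$. At the horizon $\psi=u^2$ and $r\psi'=-\tau u-2u^2$, and below $\psi$ always denotes $u^2$. Evaluating eq.(\ref{field}) there gives the equation of state
\begin{equation}\label{eos}
\E\equiv\tau A(u)-B(u)+g\,h(su)-p=0~,
\end{equation}
with
\begin{equation}\label{AB}
A=\sum_{j\geq1}ja_ju^{2j-1}~,\qquad B=\sum_{j\geq1}(n+1-2j)a_ju^{2j}~.
\end{equation}
We consider horizons with $A\neq0$, so that eq.(\ref{eos}) determines $T$.

We denote by $\theta$ the derivative of a function with respect to the logarithm of its argument, and we put $h_1=\theta h$ and $h_2=\theta^2h$. Then $h_1=n\sigma H'$ and $h_2=n^2(\sigma H'+\sigma^2H'')$. Convexity gives $H<\sigma H'$, so
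\begin{equation}\label{ineq}
0<n^2h<nh_1<h_2~.
\end{equation}

\section{Central charges and the variables of the mixed first law}
\noindent The mixed first law \cite{CKM,KSG} has the form
\begin{equation}
\delta M=T\delta S+\Phi\,\delta Q+V_C\,\delta P+\mu_C\,\delta C+\sum_j\mathcal{A}_j\,\delta\alpha_j~.
\end{equation}
We need only its choice of independent variables. As in \cite{KSG}, the couplings $\alpha_j$ stay fixed when $P$ or $C$ is changed, and so does the function $H$.

The central charge of \cite{CKM,KSG} is $kl^n/(16\pi G)$, with $k$ a constant. We call it the bare central charge. In Lovelock gravity the radius $L$ of an \textit{AdS} vacuum differs from $l$ and solves $W(-1/L^2)=-1/l^2$. The dual theory has a central charge $C_T$, which normalises the stress tensor two point function \cite{CEP}, and a central charge $a^*$, which enters the holographic $c$-theorem \cite{MS}. Up to constant factors, all three have the form
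\begin{equation}\label{C}
C=\frac{k\,\ell^n}{16\pi G}\,c(\chi)~,\qquad \chi=-\frac1{\ell^2}~,\qquad p=-(n+1)\,U(\chi)~,
\end{equation}
where the radius $\ell$ and the polynomials $U$ and $c$ are as follows:
\begin{equation}\label{table}
\begin{array}{c|ccc}
 & \ell & U(\chi) & c(\chi)\\ \hline
\text{bare} & l & \chi & 1\\
C_T & L & W(\chi) & W'(\chi)\\
a^* & L & W(\chi) & \displaystyle\sum_{j\geq1}\frac{nj}{n+2-2j}\,a_j\chi^{j-1}
\end{array}
\end{equation}
The three coincide in Einstein gravity. Any \textit{AdS} vacuum with $U'(\chi)\neq0$ and $c(\chi)\neq0$ is allowed, whether or not it has an Einstein limit.

Two electric charges are in use. One is the bulk charge $Q$ of \cite{CKM,KSG}, and the other is the boundary charge $\tilde Q=Q\ell/\sqrt G$ of \cite{CKMV,Zeng}. We treat both by writing
\begin{equation}
Q_\epsilon=Q\,\big(\ell/\sqrt G\big)^\epsilon~,\qquad\epsilon\in\{0,1\}~.
\end{equation}
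These choices will enter only through three rational functions of $\chi$,
\begin{equation}\label{XG}
X=\frac{d\ln|\chi|}{d\ln p}=\frac{U}{\chi U'}~,\qquad
\Gamma=\frac{d\ln|GC|}{d\ln p}=-\frac n2X+\frac{Uc'}{U'c}~,\qquad
\eta=\frac{\epsilon}{2n}(\Gamma+X)~.
\end{equation}
At $\chi=0$ they take their Einstein values
\begin{equation}\label{XG0}
X(0)=1~,\qquad\Gamma(0)=-\frac n2~,\qquad\eta(0)=-\frac{\epsilon(n-2)}{4n}\leq0~.
\end{equation}

A \emph{critical point} is a solution of $\partial T/\partial r_+=\partial^2T/\partial r_+^2=0$, the derivatives being taken at fixed $G$, $l$ and $Q$. A \emph{critical branch} is a family of critical points, with $p>0$, that depends smoothly on $(G,Q)$ in a connected open set. This set may be arbitrarily small. We call the branch \emph{universal with respect to $Q_\epsilon$} if the central charge $C_c$ on it is a differentiable function of $Q_\epsilon$ alone. For $\epsilon=0$ and the bare central charge, this is the notion used in \cite{CKM,KSG}.

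\section{Critical points of the phase transition}
\noindent Since $\E=A(u)\,[\tau-4\pi T(u)]$, a critical point is a solution of $\E=\theta\E=\theta^2\E=0$, where $\theta$ acts on $u$ at fixed $\tau,g,s,p$. Explicitly,
\begin{equation}\label{crit}
\tau A+gh-p=B~,\qquad\tau\,\theta A+gh_1=\theta B~,\qquad\tau\,\theta^2A+gh_2=\theta^2B~.
\end{equation}
We differentiate the first two equations along a branch. The terms in $du$ drop out, and we are left with
\begin{equation}\label{diff}
A\,d\tau+h\,dg+gh_1\,d\ln s=dp~,\qquad\theta A\,d\tau+h_1\,dg+gh_2\,d\ln s=0~.
\end{equation}
As $h_1>0$, the second relation shows that $\theta A\neq0$ on the branch. We may therefore define
\begin{equation}
R=\frac{A}{\theta A}~,\qquad Z=R\,\theta B-B~,\qquad\Delta=\theta A\,\theta^2B-\theta^2A\,\theta B~.
\end{equation}
These functions of $u$ depend only on the gravitational couplings. Eliminating $\tau$ from eq.(\ref{crit}) gives
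\begin{equation}\label{solve}
g\,(h_2\,\theta A-h_1\,\theta^2A)=\Delta~,\qquad p=Z+g\,(h-Rh_1)~.
\end{equation}
Eliminating $d\tau$ from eq.(\ref{diff}) gives
\begin{equation}\label{resp}
p_g\equiv\frac{\partial\ln p}{\partial\ln g}=\frac gp\,(h-Rh_1)=1-\frac Zp~,\qquad
p_s\equiv\frac{\partial\ln p}{\partial\ln s}=\frac gp\,(h_1-Rh_2)~.
\end{equation}

Two consequences follow. First, wherever $\Delta\neq0$, eq.(\ref{solve}) and $s=v/u$ express $(g,s)$ smoothly in terms of $(u,v)$. The map $(g,s)\mapsto(u,v)$ then has a smooth left inverse, so \emph{$(u,v)$ are local coordinates on the branch}. Moreover, \emph{at fixed $v$ the quantities $g,p,p_g,p_s$ are rational functions of $\psi$}, however complicated $H$ may be. The proof in section 5 rests on this observation.

Second, the matter has disappeared from the last expression for $p_g$. We have $\partial\ln P/\partial\ln G=-Z/p$, so $P$ can replace $G$ as a coordinate wherever $Z\neq0$. The bare central charge is proportional to $P^{-n/2}G^{-D/2}$, and hence
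\begin{equation}\label{slope}
\Big(\frac{\partial\ln C_c}{\partial\ln P}\Big)_Q=\frac{D(D-1)}{2\,l_c^2\,Z(1/r_c)}-\frac{D-2}{2}~,
\end{equation}
where $r_c$ and $l_c$ are the critical values of $r_+$ and $l$. This law is the same for every admissible $H$. In Einstein gravity $Z=(D-3)/r_c^2$. In $D=4$, for example, the slope is $6r_c^2/l_c^2-1$, which vanishes at the Maxwell value $l_c^2=6r_c^2$.

\subsection{The Gauss-Bonnet critical central charge at finite coupling}
\noindent We now take $D\geq5$, $H=2\pi\sigma^2$ and $W=\psi+\alpha'\psi^2$, where $\alpha'=(D-3)(D-4)\alpha$. We put $x=\alpha'/r_c^2$ and define
\begin{align}
F_0&=(2n-1)+6(2n-3)x~,\qquad F_1=(n-1)-12x+12(n-3)x^2~,\nonumber\\
F_2&=(n-1)^2(2n-1)+\big[n(2n-5)(n-7)-12\big]x+2(n-2)(n-3)(2n-3)x^2~.
\end{align}
Here $h_1=2nh$ and $h_2=4n^2h$. The system (\ref{crit}) is linear in $\tau$, $gh$ and $p$, and its solution is
\begin{equation}\label{GBsol}
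gh\,r_c^2=\frac{F_1}{nF_0}~,\qquad T_c=\frac{(n-1)^2+2(n-2)(n-3)x}{\pi r_cF_0}~,\qquad p\,r_c^2=\frac{F_2}{nF_0}~.
\end{equation}
The first relation is the known equation for the critical radius at fixed $G$ \cite{CCLY,XX}. In the mixed first law $G$ is not an independent variable, and we remove it by dividing the third relation by the first. The bare central charge equals $kPl^D/[n(n+1)]$, so
\begin{equation}\label{GBC}
P=\frac{2\pi Q^2}{\omega^2r_c^{2n}}\,\frac{F_2}{F_1}~,\qquad
C_c=\frac{kP\,r_c^D}{n(n+1)}\left[\frac{n(n+1)F_0}{F_2}\right]^{D/2}.
\end{equation}
This gives $C_c(P,Q,\alpha)$ exactly, with $r_c$ as parameter.

To count the solutions at given $(P,Q,\alpha)$, note that $F_0>0$ for $x\geq0$ and $F_1>0$ for $x\leq0$. Positivity of $G$ and $l^2$ therefore requires $F_0,F_1,F_2>0$. The first relation in eq.(\ref{GBC}) reads
\begin{equation}
\hat P\equiv\frac{\omega^2|\alpha'|^nP}{2\pi Q^2}=|x|^n\frac{F_2}{F_1}~,\qquad\text{with}\qquad
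\frac{d\hat P}{d|x|}=n|x|^{n-1}\frac{F_3F_4}{F_1^2}~.
\end{equation}
The derivative follows from the polynomial identity $nF_1F_2+x(F_1F_2'-F_1'F_2)=nF_3F_4$, where
\begin{align}
F_3&=(n-1)^2(2n-1)-6(4n^2-9n+3)x+12(n-2)(n-3)(2n-3)x^2~,\nonumber\\
F_4&=(n-1)+(n-7)x+2(n-3)x^2~.
\end{align}
For $n\geq4$ the discriminant of $F_4$ is negative, and for $n=3$ we have $F_4=2-4x$. There are four cases.
\begin{itemize}
\item Let $\alpha>0$ and $D=5$. Then $F_1>0$ requires $x<1/6$, where $F_3=20-72x>0$. Thus $\hat P$ increases from $0$ to $\infty$, and there is exactly one solution.
\item Let $\alpha>0$ and $D=6$. Then $F_1=3(1-2x)^2$, $F_3=3(1-2x)(21-20x)$ and $F_2>0$. On $0<x<1/2$, $\hat P$ increases from $0$ to $\infty$. On $x>1/2$ it diverges at both ends and has a single minimum $\hat P_*=\frac{105}{11}\big(\frac{21}{20}\big)^4$. There is one solution for $\hat P<\hat P_*$ and there are three for $\hat P>\hat P_*$.
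\item Let $\alpha>0$ and $D\geq7$. The discriminant of $F_1$ is $-48n(n-4)<0$. That of $F_3$ is negative as well, because $0<4n^2-9n+3<4(n-1)^2$, $(n-2)(n-3)\geq6$ and $(2n-1)(2n-3)\geq3(n-1)^2$. Again $\hat P$ increases from $0$ to $\infty$, and there is exactly one solution.
\item Let $\alpha<0$. Then $F_0>0$ requires $|x|<x_0=(2n-1)/[6(2n-3)]$, and $F_3,F_4>0$. There is one solution for $\hat P<x_0^nF_2(-x_0)/F_1(-x_0)$ and none otherwise.
\end{itemize}
The first three cases are the fixed pressure counterparts of the count in \cite{XX}, where the turning point $x=21/20$ also appears. For $\alpha>0$ and $D\geq6$ one must discard any solution with $4\alpha'>l_c^2$, since it has no \textit{AdS} vacuum \cite{CCLY}. In $D=6$ not every solution is the end of a coexistence line \cite{WL}.

In five dimensions eq.(\ref{GBC}) reduces to a quartic equation for $r_c^2$ and an explicit expression for $C_c$,
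\begin{equation}\label{five}
\pi^3P\,r_c^6\,(r_c^2-12\alpha)=Q^2\,(5r_c^2-12\alpha)~,\qquad
C_c=\frac{kPr_c^5}{12}\left[\frac{3(5r_c^2+36\alpha)}{5r_c^2-12\alpha}\right]^{5/2}.
\end{equation}
As a check, eq.(\ref{GBsol}) gives $l_c^4=36GQ^2(5+18x)^3/[\pi^2(5-6x)^2(1-6x)]$ and $x=\pi\alpha/(\sqrt{5G}\,Q)+\mathcal{O}(\alpha^2)$. At fixed $G$ this yields
\begin{equation}
C_c=k\,\frac{3^{3/2}5^{3/4}Q^{3/2}}{(2\pi)^{5/2}G^{1/4}}\left[1+\frac{72\pi\alpha}{5^{3/2}\sqrt G\,Q}+\mathcal{O}(\alpha^2)\right],
\end{equation}
which is the main formula of \cite{KSG}. In the opposite limit $Q\to0$, with $\alpha>0$, we get $x\to1/6$ and $\alpha'/l_c^2\to1/36$, as in \cite{CF}. Finally, eq.(\ref{slope}) with $Z=\psi F_4/(1+6x)$ gives
\begin{equation}
\Big(\frac{\partial\ln C_c}{\partial\ln P}\Big)_Q=\frac16+\frac{80x}{3(5+18x)(1-2x)}~.
\end{equation}
For $\alpha>0$ this slope rises from $1/6$ to $1$ as the pressure grows. For $\alpha<0$ it vanishes at $x=(14-\sqrt{201})/6$. Universality therefore cannot be excluded in general by an argument about the sign of the slope.

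\section{Theories with a universal critical central charge}
\noindent We can now state the main result.

\begin{theorem}
Let $D\geq4$, let the Lovelock couplings be arbitrary real numbers, and let $H$ be admissible. Choose any of the central charges (\ref{table}) and either value of $\epsilon$, and put
\[
m=n+2\quad(\epsilon=0)~,\qquad m=2n\quad(\epsilon=1)~.
\]
A critical branch is universal with respect to $Q_\epsilon$ if and only if $\alpha_j=0$ for all $j\geq2$ and there are constants $\kappa>0$ and $\beta$ such that
\begin{equation}\label{Hform}
H(\sigma)=\kappa\,\sigma^{m/n}+\beta\,\sigma^{1/n}
\end{equation}
for all horizon values of $\sigma$ that occur on the branch. If $H$ is real analytic on $(0,\sigma_{\max})$, then $\beta=0$ and eq.(\ref{Hform}) holds for all $\sigma$.
\end{theorem}

\noindent For analytic $H$, the bulk charge thus selects Einstein gravity with conformal electrodynamics, and the boundary charge selects Einstein-Maxwell theory. The substance of the theorem is the ``only if'' part. The converse is a scaling argument of the kind given in \cite{CKM,CKMV}.

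\begin{proof}
\emph{Step 1: the differential condition.} In the coordinates $(\ln g,\ln s)$, eq.(s)(\ref{XG},\ref{resp}) give the gradients
\[
\nabla\ln|C_c|=\big(\Gamma p_g-1,\ \Gamma p_s\big)~,\qquad
\nabla\ln Q_\epsilon=\Big(-\frac\epsilon2(Xp_g+1),\ n-\frac\epsilon2Xp_s\Big)~.
\]
On a universal branch their determinant vanishes, that is,
\begin{equation}\label{U}
\Gamma(\chi)\,p_g+\eta(\chi)\,p_s=1~.
\end{equation}

\medskip\noindent\emph{Step 2: Einstein gravity.} Suppose that $a_j=0$ for all $j\geq2$. Then $A=u$, $R=1$, $Z=(n-1)\psi$ and $\Delta=2(n-1)u\psi\neq0$. Put $y=h_1-h$. By eq.(\ref{ineq}), both $y$ and $\theta y=h_2-h_1$ are positive. Eq.(s)(\ref{solve},\ref{resp}) become
\begin{equation}\label{Ein}
\frac g\psi=\frac{2(n-1)}{\theta y}~,\qquad\frac p\psi=(n-1)\frac{\theta y-2y}{\theta y}~,\qquad
p_g=\frac{-2y}{\theta y-2y}~,\qquad p_s=\frac{-2\,\theta y}{\theta y-2y}~.
\end{equation}
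With the values (\ref{XG0}), eq.(\ref{U}) reads $[1+2\eta(0)]\,\theta y=(n+2)y$. For either $\epsilon$ this is
\begin{equation}\label{ode}
\theta y=m\,y~.
\end{equation}
The branch is connected and $(u,v)$ are local coordinates on it, so $v$ fills an open interval. On that interval eq.(\ref{ode}) integrates to $h=\kappa v^m+\beta v$, and $\kappa>0$ because $y>0$. This is eq.(\ref{Hform}). If $H$ is analytic, the formula extends down to $\sigma\to0$. There $H'>0$ forces $\beta\geq0$, and $H''>0$ forces $\beta\leq0$.

Conversely, for such an $h$ the first two relations in eq.(\ref{Ein}) give
\begin{equation}\label{rho}
r_c^{m-2}=\frac{m(m-1)}{2(n-1)}\,\kappa\,g\,s^m~,\qquad\frac{r_c^2}{l_c^2}=\varrho\equiv\frac{(n-1)(m-2)}{(n+1)m}~,
\end{equation}
which for $\beta=0$ is the critical point of a power law source studied in \cite{HV}. Substituting in eq.(\ref{C}), we find
\begin{align}
C_c&=\frac{k\kappa}{2}\left[\frac{D(D-1)}{(D-2)(D-3)}\right]^{D/2}\Big(\frac Q\omega\Big)^{D/(D-2)}&&(\epsilon=0)~,\label{Cconf}\\
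C_c&=\frac{k}{4\omega}\sqrt{\frac{(2n-1)\kappa}{(n-1)\pi}}\left[\frac{n(n+1)}{(n-1)^2}\right]^{(n-1)/2}\tilde Q&&(\epsilon=1)~.
\end{align}
Both are universal.

It remains to show that eq.(\ref{U}) cannot hold on a branch if some $a_j$ with $j\geq2$ is nonzero. We assume that it does, and we let $j$ be the smallest such index. Then $n\geq2j-1\geq3$.

\medskip\noindent\emph{Step 3: $\Delta$ does not vanish on the whole branch.} Suppose that it does. Since $\Delta=2(n-1)u^3+\dots$ is a nonzero polynomial, $u$ is constant on the branch, and so are $R$ and $Z$. By eq.(\ref{solve}), $h_2=\mu h_1$ with the constant $\mu=\theta^2A/\theta A$, which is positive by eq.(\ref{ineq}). The function $F(s)=h(su)-Rh_1(su)$ then satisfies
\[
\theta^2F=\mu\,\theta F~,\qquad p\,p_g=p-Z=gF~,\qquad p\,p_s=g\,\theta F~.
\]
Eq.(\ref{U}) excludes $F\equiv0$, so we may restrict to a rectangle in $(g,s)$ on which $F\neq0$. With $b(s)=\theta F/F$, eq.(\ref{U}) becomes
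\begin{equation}\label{deg}
\big(p(\chi)-Z\big)\big(\Gamma(\chi)+b\,\eta(\chi)\big)=p(\chi)~.
\end{equation}
At fixed $s$, $p=Z+gF$ varies with $g$. Hence eq.(\ref{deg}) is, for each $s$, an identity between rational functions of $\chi$. If $\eta\equiv0$, we may replace $b$ by $0$ in it. Otherwise the identity determines $b$, which is then independent of $s$, and $\theta^2F=\mu\,\theta F$ gives $b\in\{0,\mu\}$. In both cases $\Gamma(0)+b\,\eta(0)<0$ by eq.(\ref{XG0}). Setting $\chi=0$, where $p=0$, we obtain $Z=0$. But then $\Gamma+b\eta\equiv1$, which is a contradiction.

\medskip\noindent\emph{Step 4: continuation to $\psi=0$.} By Step 3 and section 4, part of the branch is parametrised by $(u,v)$ in an open rectangle. Fix $v$. Then $p$, $p_g$ and $p_s$ are rational functions of $\psi$. The higher Lovelock terms in $A$ and $B$ are of relative order $\psi$, so the limits of $p/\psi$, $p_g$ and $p_s$ as $\psi\to0$ are given by eq.(\ref{Ein}). Since $n\geq3$, eq.(\ref{ineq}) gives
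\[
\theta y-2y=h_2-3h_1+2h>0~.
\]
Thus $p$ has a simple zero at $\psi=0$, and $p_g$ and $p_s$ have finite negative limits there.

The relation $-(n+1)U(\chi)=p(\psi)$ shows that $\chi$ is a nonconstant algebraic function of $\psi$. We continue it to $\psi=0$ along a path in the complex plane that avoids the finitely many other singular points. Eq.(\ref{U}) is a rational relation between $\psi$ and $\chi$, so it is preserved. No physical black holes need exist along this path.

As $\psi\to0$, $\chi$ tends to a root $\chi_0$ of $U$, possibly a complex one. Suppose that $\chi_0\neq0$, and let $\nu\geq1$ and $\nu'\geq0$ be the orders to which $U$ and $c$ vanish there. By eq.(\ref{XG}),
\[
X\to0~,\qquad\Gamma\to\frac{\nu'}{\nu}\geq0~,\qquad\eta\to\frac{\epsilon\nu'}{2n\nu}\geq0~.
\]
The left side of eq.(\ref{U}) then has a limit that is at most $0$, which is impossible. Hence $\chi_0=0$.

The limit of eq.(\ref{U}) is therefore the Einstein condition (\ref{ode}). As $v$ was arbitrary, $h=\kappa v^m+\beta v$ with $\kappa>0$ on an interval. Since $\chi=0$ is a simple root of $U$, the continued function $\chi$ is holomorphic at $\psi=0$. By eq.(s)(\ref{Ein},\ref{ode}),
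\begin{equation}\label{chi}
\chi=-\varrho\,\psi+\mathcal{O}(\psi^2)~,
\end{equation}
where $\varrho$ is the constant in eq.(\ref{rho}). It lies strictly between $0$ and $1$ and does not depend on $v$.

\medskip\noindent\emph{Step 5: the first Lovelock correction.} We multiply eq.(\ref{U}) by $p/g$ and use eq.(s)(\ref{solve},\ref{resp}) to get
\begin{equation}\label{lin}
\frac Z\Delta\,(h_2\,\theta A-h_1\,\theta^2A)+(1-\Gamma)(h-Rh_1)-\eta\,(h_1-Rh_2)=0~.
\end{equation}
The functions $\Gamma$ and $\eta$ differ from their values at $\chi=0$ by $\mathcal{O}(\chi^{j-1})$, so only the leading term of eq.(\ref{chi}) contributes at order $\psi^{j-1}$. The coefficient of $\psi^{j-1}$ in eq.(\ref{lin}) is therefore a linear combination of $h,h_1,h_2$ whose coefficients do not depend on $v$. It vanishes for $h=\kappa v^m+\beta v$ on an interval. As $v^m$ and $v$ are linearly independent, it vanishes for $h=v^m$. We show in the Appendix that this condition is
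\begin{equation}\label{match}
\frac m2\,\Xi=-(-\varrho)^{j-1}\big[(1+\epsilon)w-\epsilon\delta\big]~,
\end{equation}
where, with $N=n+2-2j\geq1$,
\begin{equation}\label{Xi}
\Xi=4j(j-1)\frac{m-2}{m-1}-(2j-1)\frac{N-1}{n-1}~.
\end{equation}
The constants $\delta$ and $w$ for the bare central charge, $C_T$ and $a^*$ are respectively
\begin{equation}\label{w}
(\delta,w)=(0,0)~,\qquad\Big(1,\frac{n+2j}{2}\Big)~,\qquad\Big(1,\frac{n(n+2)}{2N}\Big)~.
\end{equation}

Since $(n+2j)N=n(n+2)-4j(j-1)$, in all three cases
\[
0\leq(1+\epsilon)w-\epsilon\delta\leq2w\leq\frac{n(n+2)}{N}~.
\]
As $0<\varrho<1$, the right side of eq.(\ref{match}) has modulus strictly less than $n(n+2)/N$. For the left side we use $m\geq n+2\geq5$, $2j-1\leq4(j-1)$ and $n-1\geq N$. These give
\[
\Xi\geq3j(j-1)-4(j-1)\frac{N-1}{N}=(3j-4)(j-1)+\frac{4(j-1)}{N}\geq2+\frac{4(j-1)}N=\frac{2n}{N}~.
\]
The left side of eq.(\ref{match}) is thus at least $n(n+2)/N$. This contradiction completes the proof.
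\end{proof}

\noindent The theorem decides the proposal of \cite{KSG}. Suppose that $H$ is analytic and has a Maxwell weak field limit, so that $H/\sigma^2$ tends to a positive constant as $\sigma\to0$. Universality with respect to $Q$ then requires $D/(D-2)=2$, so it holds in four dimensional Einstein-Maxwell theory and in no other theory. In that case eq.(\ref{Cconf}) gives $C_c=9kQ^2/4\pi$, the value found in \cite{CKM}. The failures of universality in \cite{KSG,KSGBI} are special cases. Without the weak field condition, eq.(\ref{Cconf}) supplies a universal theory in each $D>4$, and it is the only analytic one up to the constant $\kappa$.

The term $\beta\sigma^{1/n}$ in eq.(\ref{Hform}) is an energy density proportional to $1/r$. In Einstein gravity it merely shifts the temperature. Alfaia, Lobo and Brito \cite{ALB} found the same effect in $D=4$ for the Kiselev fluid with equation of state parameter $-2/3$.

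Two hypotheses of the theorem cannot be dropped. The first is that the dimensionful couplings are held fixed. If the ratios $a_j/l^{2j-2}$ are held fixed instead and $H=\kappa\sigma^{m/n}$, then eq.(\ref{eos}) in units of $l$ involves $G$ and $Q$ only through $gs^ml^{2-m}$. Scaling then makes every isolated critical point universal, for any Lovelock polynomial.

The second is that $Q$ ranges over an interval. At a single charge, which we may take to be $s=1$ by rescaling the argument of $H$, the matter can be tuned to cancel any set of Lovelock couplings. To see this, define for small $u$
\begin{equation}
p(u)=\frac{nZ(u)}{n+2}~,\qquad g(u)=g_0\,p(u)^{-n/2}~,\qquad h(u)=\frac2n\,A(u)\int_0^u\frac{p\,\theta A}{g\,A^2}\,\frac{du'}{u'}~,
\end{equation}
with a constant $g_0>0$. The function $h$ is analytic and is a positive multiple of $u^{n+2}[1+\mathcal{O}(u^2)]$, so it is admissible for small $\sigma_{\max}$. It satisfies $g(h-Rh_1)=-2p/n=p-Z$. If we fix $\tau(u)$ by $\theta\E=0$, it follows that $\E=0$. Differentiating these two equations along the curve gives
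\[
R\,\theta^2\E\,d\ln u=(h-Rh_1)\,dg-dp=0~.
\]
Every point of the curve is therefore critical. Along it $G$ varies while the bare central charge, which is proportional to $p^{-n/2}/g$, stays constant. By the theorem, this cancellation cannot extend to an interval of charges.

\section{Conclusion}
\noindent We have found all theories with a universal critical central charge among Lovelock gravities coupled to admissible electrodynamics. No choice of higher curvature couplings is compatible with universality, whatever the electrodynamics and whichever of the three central charges is used. In Einstein gravity with an analytic energy density, universality with respect to the bulk charge is equivalent to conformal invariance of the source, and universality with respect to the boundary charge is equivalent to its linearity. Four dimensions are special because only there do these two properties coincide. When universality fails, the pressure dependence of the bare $C_c$ obeys eq.(\ref{slope}), which makes no reference to the matter. For Gauss-Bonnet-Maxwell theory, eq.(\ref{GBC}) gives $C_c$ at finite coupling in every dimension.

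These results concern static, spherical, purely electric black holes with minimally coupled matter. Rotation, scalar hair and couplings between the curvature and the gauge field change the form of eq.(\ref{eos}) and are not covered.

\section*{Appendix: The first Lovelock correction to the universality condition}
\noindent Here we derive eq.(\ref{match}). For $h=v^m$ we have $h_1=mh$ and $h_2=m^2h$, and for both values of $\epsilon$ we have $m\eta=\epsilon(\Gamma+X)$. Dividing eq.(\ref{lin}) by $(1-mR)h$ gives
\begin{equation}\label{A1}
\frac{mZ\,(m\,\theta A-\theta^2A)}{\Delta\,(1-mR)}=(1+\epsilon)\Gamma+\epsilon X-1~,
\end{equation}
which must hold through order $\psi^{j-1}$.

Put $x=a_j\psi^{j-1}$ and $b_j=(n+1-2j)/(n-1)=(N-1)/(n-1)$. We use $\simeq$ for equality up to relative order $\psi^j$. In particular $x^2$ is negligible, since $2j-2\geq j$. From eq.(\ref{AB}), for $i=0,1,2$,
\[
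\theta^iA\simeq u\big[1+j(2j-1)^ix\big]~,\qquad\theta^iB\simeq2^i(n-1)\psi\big[1+j^ib_jx\big]~.
\]
It follows that $R\simeq1-2j(j-1)x$ and
\begin{align*}
Z&\simeq(n-1)\psi\,\big\{1+\big[(2j-1)b_j-4j(j-1)\big]x\big\}~,\\
\Delta&\simeq2(n-1)u\psi\,\big\{1+j(2j-1)(b_j+3-2j)\,x\big\}~,\\
m\,\theta A-\theta^2A&\simeq(m-1)u\,\Big\{1+j(2j-1)\frac{m-2j+1}{m-1}\,x\Big\}~,\\
1-mR&\simeq-(m-1)\Big\{1-2j(j-1)\frac{m}{m-1}\,x\Big\}~.
\end{align*}
In the relative correction to the left side of eq.(\ref{A1}), the terms containing $b_j$ add up to $-(j-1)(2j-1)b_jx$. The others add up to $4j(j-1)^2x\,(m-2)/(m-1)$. The left side is therefore
\begin{equation}\label{A2}
-\frac m2-\frac m2\,(j-1)\,\Xi\,x+\mathcal{O}(\psi^j)~,
\end{equation}
with $\Xi$ as in eq.(\ref{Xi}).

For the right side put $\tilde x=a_j\chi^{j-1}$, so that $\tilde x=(-\varrho)^{j-1}x+\mathcal{O}(\psi^j)$ by eq.(\ref{chi}). From eq.(\ref{table}), $U\simeq\chi(1+\delta\tilde x)$ and $c\simeq1+c_j\tilde x$, where $(\delta,c_j)=(0,0)$, $(1,j)$ and $(1,nj/N)$ in the three cases. Eq.(\ref{XG}) then gives
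\[
X\simeq1-(j-1)\,\delta\,\tilde x~,\qquad\Gamma\simeq-\frac n2+(j-1)\,w\,\tilde x~,\qquad w=\frac{n\delta}{2}+c_j~,
\]
which are the values listed in eq.(\ref{w}). Since $m=n+2+\epsilon(n-2)$, the right side of eq.(\ref{A1}) is
\begin{equation}\label{A3}
-\frac m2+(j-1)\big[(1+\epsilon)w-\epsilon\delta\big](-\varrho)^{j-1}x+\mathcal{O}(\psi^j)~.
\end{equation}
As $a_j\neq0$, comparing eq.(s)(\ref{A2},\ref{A3}) gives eq.(\ref{match}).

\end{document}
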